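\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\apmd}{\operatorname{ap\,md}}

\title{Maximal metric spheres by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Creutz and Soultanis that every
linearly locally connected, Ahlfors $2$-regular sphere is analytically
equivalent to a unique maximal one. We define the maximal metric by duality
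with the functions of weak upper gradient $1$. The Sobolev-to-Lipschitz
property, thick geodecity, maximality and volume rigidity each say that this
dual metric equals the given one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Call a metric space homeomorphic to $S^2$ a \emph{regular sphere} if it is
Ahlfors $2$-regular and linearly locally connected. Bonk and Kleiner~\cite{BK}
proved that regular spheres admit quasisymmetric parametrizations by $S^2$, and
Lytchak and Wenger~\cite{LW20} showed that one can be found by minimizing the
Reshetnyak energy. The approximate metric differential of such a
parametrization is a measurable field of norms on $S^2$. This field does not
determine the metric: halving lengths along a great circle of the round sphere
changes distances but not the field. Creutz and Soultanis~\cite{CS} studied the
resulting ambiguity.

\begin{definition}
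Two regular spheres $X$ and $Y$ are \emph{analytically equivalent} if they have
energy minimizing parametrizations $u\colon S^2\to X$ and $v\colon S^2\to Y$
with $\apmd u=\apmd v$ almost everywhere.
\end{definition}

We give a new proof of their main theorem. Below, $\Gamma(E,F;C)$ is the family
of curves from $E$ to $F$ whose length is at most $C$ times the distance
between their endpoints.

\begin{theorem}[{\cite[Theorem 1.2]{CS}}]\label{thm:main}
Every regular sphere $Z$ is analytically and bi-Lipschitz equivalent to a
regular sphere $X$ with the following four properties.
\begin{itemize}
\item[(1)] \textbf{Sobolev-to-Lipschitz property.} Every function in
$N^{1,2}(X)$ with weak upper gradient $1$ has a $1$-Lipschitz representative.
\item[(2)] \textbf{Thick geodecity.} $\Mod_2\Gamma(E,F;C)>0$ whenever $C>1$ and
$E,F\subset X$ are measurable sets of positive measure.
\item[(3)] \textbf{Maximality.} Every regular sphere analytically equivalent to
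$X$ is the image of $X$ under a $1$-Lipschitz homeomorphism.
\item[(4)] \textbf{Volume rigidity.} Every cell-like, area preserving,
$1$-Lipschitz map from a regular sphere to $X$ is an isometry.
\end{itemize}
Any regular sphere which is analytically equivalent to $Z$ and has one of these
properties is isometric to $X$.
\end{theorem}

In \cite{CS} the metric of $X$ is built from essential infima of lengths over
curve families, extending the essential metric of \cite{DP91,AHPS}. That proof
develops a theory of regular curves and of essential pull-back metrics, and it
uses higher integrability of the parametrization and Morrey's embedding. For
(4) it also reuses part of the proof of the Lytchak--Wenger theorem. Our proof
needs none of these steps, nor the uniqueness of energy minimizing
parametrizations. It relies on the standard facts stated in
Section~\ref{sec:prelim} and on no result of \cite{CS}. We do not treat the
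further results of \cite{CS} on discs and the Plateau problem.

\subsection{Construction of the dual metric}
For a regular sphere $X=(X,d)$, let $\F(X)$ be the set of continuous functions
$h\colon X\to\R$ with weak upper gradient $1$. Put
\begin{equation}\label{eq:dual}
\widehat d(x,y):=\sup_{h\in\F(X)}|h(x)-h(y)|,\qquad
\widehat X:=(X,\widehat d\,).
\end{equation}
Distance functions belong to $\F(X)$, so $d\le\widehat d$. Equality holds
precisely when every function in $\F(X)$ is $1$-Lipschitz.

\begin{theorem}\label{thm:dual}
Let $X$ be a regular sphere. Then $\widehat X$ is a regular sphere,
analytically and bi-Lipschitz equivalent to $X$, and
$\widehat{\widehat X}=\widehat X$. If $Y$ is analytically equivalent to $X$,
then $\widehat Y$ is isometric to $\widehat X$.
\end{theorem}

Formulas like \eqref{eq:dual} are classical. They define the intrinsic distance
of a Dirichlet form~\cite{BM} and appear in the work of De Cecco and Palmieri on
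measurable Finsler structures~\cite{DP95}. Their connection with the
Sobolev-to-Lipschitz property is familiar from \cite{AGS}. The formula is useful
here because the supremum can be taken over countably many functions. Hence
$d$ and $\widehat d$ give almost every curve the same length, which is the fact
for which regular curves are needed in \cite{CS}.

\subsection{The four properties}
Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:dual} and the next
result.

\begin{theorem}\label{thm:char}
For a regular sphere $X$, each of the properties \textup{(1)--(4)} is
equivalent to $\widehat d=d$.
\end{theorem}

The main point in (4) is that a map as in (4) is bi-Lipschitz. We obtain this by
counting disjoint balls, in the manner of the theory of regular mappings of
David and Semmes~\cite[Chapter~12]{DS}. Using the uniformization of general
metric surfaces, Meier and Ntalampekos~\cite[Theorem~1.4]{MN} proved the much
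more general result that area preserving Lipschitz surjections between surfaces
without boundary are homeomorphisms of bounded length distortion when the target
is upper Ahlfors $2$-regular. For bi-Lipschitz maps, the passage to an isometry
is close to \cite[Proposition~1.8]{CS} and \cite[Theorem~1.1]{LPQ}.

Three of our arguments adapt ideas from \cite{CS}: the test function in the
proof that (1) implies (2), the comparison of Jacobians in
Proposition~\ref{prop:ess}, and the deduction of $\widehat d=d$ from (3) or (4).
For relatives of the first one with infinite exponent, see \cite{DJS,GIZ}.

\subsection{Organization}
Section~\ref{sec:prelim} lists the background results.
Section~\ref{sec:stl} deals with properties (1) and (2), and
Section~\ref{sec:vol} with area preserving maps. We prove
Theorem~\ref{thm:dual} in Section~\ref{sec:dual}, and Theorems~\ref{thm:char}
and~\ref{thm:main} in Section~\ref{sec:spheres}.

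\section{Preliminaries}\label{sec:prelim}
Our general reference is \cite{HKST15}. Each sphere carries its own Hausdorff
measure $\Ha^2$, and $f\colon Y\to X$ is \emph{area preserving} if
$f_*\Ha^2_Y=\Ha^2_X$. A regular sphere $X$ has constants $A,\lambda\ge1$ such
that
\[
A\inv\min\{r,\diam X\}^2\le\Ha^2(B(x,r))\le Ar^2\qquad(x\in X,\ r>0),
\]
and any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$. The
second half of linear local connectedness, which concerns complements of balls,
enters only through the theorems quoted below. A space bi-Lipschitz equivalent
to a regular sphere is a regular sphere.

\subsubsection*{Modulus and Sobolev spaces}
A curve family $\Gamma$ is \emph{null} if $\Mod_2\Gamma=0$. Equivalently, there
is a Borel function $\rho\ge0$ in $L^2$ with $\int_\gamma\rho=\infty$ for every
rectifiable $\gamma\in\Gamma$. By the Vitali--Carath\'eodory theorem, $\rho$ may
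be taken lower semicontinuous. \emph{Almost every curve} means every curve
outside a null family. Countable unions of null families are null. Almost every
curve is rectifiable, has no subcurve in a given null family, and has zero
length in a given set of measure zero.

A Borel function $g\ge0$ is a \emph{weak upper gradient} of a map $h$ if
$d(h(\gamma(0)),h(\gamma(1)))\le\int_\gamma g$ for almost every curve
$\gamma\colon[0,1]\to X$. The space $N^{1,2}$ consists of the square integrable
maps with a weak upper gradient in $L^2$. We write $h_B$ for the mean of a
function $h$ over $B$.

\subsubsection*{Poincar\'e inequalities}
Regular spheres are linearly locally contractible \cite[Lemma~2.5]{BK}. They
therefore support a Poincar\'e inequality by a theorem of
Semmes~\cite[Theorem~B.10]{Se}; see \cite[Chapter~8]{HKST15} for its formulation
with weak upper gradients. We use the following special case.

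\begin{theorem}\label{thm:PI}
For each regular sphere $X$ there is a constant $P$ such that
\[
\int_B|h-h_B|\ud\Ha^2\le Pr\,\Ha^2(B)
\]
for all balls $B$ of radius $r$ and all $h\in N^{1,2}(X)$ with weak upper
gradient $1$.
\end{theorem}

\subsubsection*{Quasisymmetric maps}
Bi-Lipschitz maps are quasisymmetric, as are inverses and compositions of
quasisymmetric homeomorphisms. Ahlfors regularity and the Poincar\'e inequality
make the theory of \cite{HK,HKST01} applicable to regular spheres.

\begin{theorem}[{\cite[Theorem 9.8]{HKST01}}]\label{thm:QS}
A quasisymmetric homeomorphism between regular spheres belongs to $N^{1,2}$.
Both it and its inverse preserve sets of measure zero and null curve families.
\end{theorem}

\subsubsection*{Metric differentials}
A map $u\in N^{1,2}(S^2,X)$ has an approximate metric differential $\apmd_xu$ at
almost every $x$. This is the seminorm $s$ on $T_xS^2$ for which, in a chart,
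$(d(u(x+\xi),u(x))-s(\xi))/|\xi|$ has approximate limit $0$ as $\xi\to0$.
Composing $u$ with a $1$-Lipschitz map does not increase it. The Jacobian of a
seminorm $s$ is $J(s):=\pi/|\{s\le1\}|$, which vanishes exactly when $s$ is not
a norm.

\begin{theorem}[{\cite[Lemma 3.1]{LW18}, \cite[Theorem 3.2]{Ka}}]
Let $u\in N^{1,2}(S^2,X)$ be continuous. Almost every curve $\gamma$ in $S^2$,
parametrized by arc length, satisfies
\begin{equation}\label{eq:length}
\ell(u\circ\gamma)=\int\apmd_{\gamma(t)}u\,(\gamma'(t))\ud t.
\end{equation}
If $u$ is injective and preserves sets of measure zero, then for Borel sets
$E\subset S^2$
\begin{equation}\label{eq:area}
\Ha^2(u(E))=\int_EJ(\apmd_xu)\ud x.
\end{equation}
\end{theorem}

\subsubsection*{Energy minimizing parametrizations}
A continuous surjection between spheres is \emph{cell-like} if each fibre and
its complement are connected. Let $\Lambda(X)$ be the set of cell-like maps in
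$N^{1,2}(S^2,X)$. An \emph{energy minimizing parametrization} of $X$ is a
minimizer in $\Lambda(X)$ of
\[
E^2_+(u):=\int_{S^2}\max_{|\xi|=1}\,\apmd_xu(\xi)^2\ud x.
\]

\begin{theorem}[{\cite[Theorem 6.2]{LW20}}]\label{thm:LW}
Every regular sphere has an energy minimizing parametrization, and every such
parametrization is a quasisymmetric homeomorphism.
\end{theorem}

\section{The Sobolev-to-Lipschitz property and thick geodecity}\label{sec:stl}
In this section $X$ is a regular sphere. We begin with the usual telescoping
argument.

\begin{lemma}\label{lem:lip}
There is a constant $L$ such that every $h\in N^{1,2}(X)$ with weak upper
gradient $1$ has an $L$-Lipschitz representative, and this representative lies
in $\F(X)$.
\end{lemma}

\begin{proof}
If $B'\subset B$ are balls of radii $r/2$ and $r\le2\diam X$, then
$|h_{B'}-h_B|\le4A^2Pr$ by Theorem~\ref{thm:PI}. Let $x\ne y$ be Lebesgue points
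of $h$ and put $r=d(x,y)$. Summing this estimate along the two chains
\[
B(x,2r)\supset B(z,r)\supset B(z,r/2)\supset\cdots,\qquad z\in\{x,y\},
\]
gives $|h(x)-h(y)|\le Ld(x,y)$ with $L=32A^2P$. So $h$ agrees almost everywhere
with an $L$-Lipschitz function $\bar h$. For almost every nonconstant curve
$\gamma$, parametrized by arc length, $h\circ\gamma$ is $1$-Lipschitz and agrees
with $\bar h\circ\gamma$ almost everywhere, hence everywhere. Thus
$\bar h\in\F(X)$.
\end{proof}

\begin{proposition}\label{prop:12}
Each of the properties \textup{(1)} and \textup{(2)} is equivalent to
$\widehat d=d$.
\end{proposition}

\begin{proof}
If $\widehat d=d$, then all functions in $\F(X)$ are $1$-Lipschitz, and
Lemma~\ref{lem:lip} gives (1).

Assume (2), and let $h\in\F(X)$ and $x,y\in X$. For $\varepsilon>0$ the family
$\Gamma(B(x,\varepsilon),B(y,\varepsilon);1+\varepsilon)$ is not null, so it
contains a curve $\gamma$ with
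\[
|h(\gamma(0))-h(\gamma(1))|\le\ell(\gamma)
\le(1+\varepsilon)(d(x,y)+2\varepsilon).
\]
Letting $\varepsilon\to0$ shows that $h$ is $1$-Lipschitz. Hence
$\widehat d=d$.

Finally assume (1), and suppose that $\Gamma(E,F;C)$ is null for some $C>1$ and
some sets $E,F$ of positive measure. Shrinking $E$ and $F$, we may assume that
they are compact and disjoint, and that each is the support of the restriction
of $\Ha^2$ to it. Put $D=\dist(E,F)>0$. Choose a lower semicontinuous
$\rho\ge0$ in $L^2(X)$ with infinite integral over every curve in
$\Gamma(E,F;C)$. Call a curve \emph{good} if it is rectifiable and $\rho$ has
finite integral over it. Define
\[
h(x):=\min\bigl\{CD,\ \inf\{\ell(\gamma):
\gamma\text{ is a good curve from $E$ to $x$}\}\bigr\},
\]
with $\inf\varnothing=\infty$. Almost every curve is good, and good curves can
be reversed and concatenated. So $1$ is a weak upper gradient of $h$.

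The function $h$ is Borel. Indeed, for $0<t\le CD$ the set $\{h<t\}$ is the
union, over $n\in\N$ and rational $s\in(0,t)$, of the sets
\[
\Bigl\{\gamma(1):\ \gamma\colon[0,1]\to X\text{ is $s$-Lipschitz},\
\gamma(0)\in E,\ \int_\gamma\rho\le n\Bigr\}.
\]
These are compact by the Arzel\`a--Ascoli theorem and the lower semicontinuity
of $\gamma\mapsto\int_\gamma\rho$. Thus $h\in N^{1,2}(X)$.

We have $h=0$ on $E$. A good curve from $E$ to $F$ is not in $\Gamma(E,F;C)$, so
it is longer than $CD$, and $h=CD$ on $F$. The $1$-Lipschitz representative of
$h$ takes these values on dense subsets of $E$ and $F$, hence on all of $E$ and
$F$. This gives $CD\le D$, a contradiction.
\end{proof}

\section{Area preserving maps}\label{sec:vol}
Call a homeomorphism $f\colon X\to Y$ of regular spheres an \emph{essential
isometry} if it is quasisymmetric and $\ell(f\circ\gamma)=\ell(\gamma)$ for
almost every curve $\gamma$ in $X$. By Theorem~\ref{thm:QS}, $f\inv$ is then an
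essential isometry as well.

\begin{proposition}\label{prop:ess}
Let $X,Y$ be regular spheres, and let $u\colon S^2\to X$ and $f\colon X\to Y$ be
quasisymmetric homeomorphisms.
\begin{itemize}
\item[(a)] $f$ is an essential isometry if and only if
$\apmd(f\circ u)=\apmd u$ almost everywhere.
\item[(b)] If $f$ is $1$-Lipschitz, then $f$ is an essential isometry if and
only if it is area preserving.
\end{itemize}
\end{proposition}

\begin{proof}
Write $s=\apmd u$ and $s'=\apmd(f\circ u)$.

(a) This is the argument of \cite[Section~3]{LW18}. By Theorem~\ref{thm:QS},
$f$ is an essential isometry if and only if
$\ell(f\circ u\circ\gamma)=\ell(u\circ\gamma)$ for almost every curve $\gamma$
in $S^2$. By \eqref{eq:length}, this holds if $s'=s$ almost everywhere.
Conversely, assume that it holds, and fix a chart and a nonzero vector
$\xi\in\Q^2$. By Fubini's theorem, almost every line parallel to $\xi$ contains
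no segment from a given null family. On almost every such line, therefore,
$s'(\xi)$ and $s(\xi)$ have the same finite integral over every segment. Hence
$s'(\xi)=s(\xi)$ almost everywhere. Since $\Q^2$ is countable and dense, $s'=s$
almost everywhere.

(b) By \eqref{eq:area}, $f$ is area preserving if and only if $J(s')=J(s)$
almost everywhere. Also by \eqref{eq:area}, the set $\{J(s)=0\}$ has an image
of measure zero under $u$, so it has measure zero by Theorem~\ref{thm:QS}. Thus
$s$ is a norm almost everywhere, and $s'\le s$ because $f$ is $1$-Lipschitz.
Nested convex bodies of equal area coincide. So, almost everywhere, $J(s')=J(s)$
is equivalent to $s'=s$. Now apply (a).
\end{proof}

\begin{proposition}\label{prop:bilip}
Every cell-like, area preserving, $1$-Lipschitz map $f\colon Y\to X$ between
regular spheres is a bi-Lipschitz homeomorphism, and hence an essential
isometry.
\end{proposition}

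\begin{proof}
Choose $A$ and $\lambda$ valid for both spheres. Let $y,y'\in Y$ and
$r>d(f(y),f(y'))$. We claim that
\begin{equation}\label{eq:count}
d(y,y')\le4A^2(\lambda+1)^2r.
\end{equation}
We may assume $r\le\diam Y$. Join $f(y)$ to $f(y')$ by a continuum
$K\subset B(f(y),\lambda r)$. The set $f\inv(K)$ is connected: a partition of it
into two nonempty compact sets would split no fibre, and so would give such a
partition of $K$.

Put $N=\lfloor d(y,y')/r\rfloor$. By connectedness, $f\inv(K)$ contains points
$y_0,\dots,y_N$ with $d(y,y_j)=jr$. The balls $B(y_j,r/2)$ are disjoint, and $f$
maps them into $B:=B(f(y),(\lambda+1)r)$. Therefore
\[
(N+1)\frac{r^2}{4A}\le\Ha^2(f\inv(B))=\Ha^2(B)\le A(\lambda+1)^2r^2.
\]
Since $d(y,y')<(N+1)r$, this proves \eqref{eq:count}. Letting $r$ decrease to
$d(f(y),f(y'))$, we see that the surjection $f$ is bi-Lipschitz. The last
assertion follows from Proposition~\ref{prop:ess}(b), where $u$ is provided by
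Theorem~\ref{thm:LW}.
\end{proof}

\section{The dual metric}\label{sec:dual}
Let $X$ be a regular sphere. By Lemma~\ref{lem:lip}, all functions in $\F(X)$
are $L$-Lipschitz. So $\widehat d$ is a metric with $d\le\widehat d\le Ld$, and
$\widehat X$ is a regular sphere. The identity map
$\iota\colon\widehat X\to X$ is bi-Lipschitz and $1$-Lipschitz.

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{itemize}
\item[(a)] The map $\iota\colon\widehat X\to X$ is an essential isometry.
\item[(b)] Every essential isometry $f\colon X\to Y$ is an isometry from
$\widehat X$ to $\widehat Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $C(X)$ is separable, $\F(X)$ has a uniformly dense sequence $(h_n)$.
Almost every curve $\gamma$ satisfies the upper gradient inequality for all
$h_n$ on all of its subcurves. For such $\gamma$ and all parameters $a<b$,
\[
\widehat d(\gamma(a),\gamma(b))=\sup_n|h_n(\gamma(a))-h_n(\gamma(b))|
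\le\ell_d(\gamma|_{[a,b]}).
\]
Summing over partitions gives $\ell_{\widehat d}(\gamma)\le\ell_d(\gamma)$. The
reverse inequality follows from $d\le\widehat d$. Since $\iota$ is
bi-Lipschitz, $X$ and $\widehat X$ have the same null families.

(b) Both $f$ and $f\inv$ preserve null families and the length of almost every
curve. So $h\mapsto h\circ f$ is a bijection from $\F(Y)$ to $\F(X)$, and the
claim follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Applying Lemma~\ref{lem:dual}(b) to $\iota$ gives
$\widehat{\widehat X}=\widehat X$.

Let $u$ be an energy minimizing parametrization of $X$ and put
$\widehat u=\iota\inv\circ u\in\Lambda(\widehat X)$. By Lemma~\ref{lem:dual}(a)
and Proposition~\ref{prop:ess}(a), $\apmd\widehat u=\apmd u$ almost everywhere.
For any $w\in\Lambda(\widehat X)$ we have $\iota\circ w\in\Lambda(X)$, so
\[
E^2_+(\widehat u)=E^2_+(u)\le E^2_+(\iota\circ w)\le E^2_+(w).
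\]
Thus $\widehat u$ is energy minimizing, and $\widehat X$ is analytically
equivalent to $X$.

Now let $u$ and $v$ be energy minimizing parametrizations of $X$ and $Y$ with
$\apmd u=\apmd v$ almost everywhere. By Theorem~\ref{thm:LW} and
Proposition~\ref{prop:ess}(a), $v\circ u\inv$ is an essential isometry. By
Lemma~\ref{lem:dual}(b) it is an isometry from $\widehat X$ to $\widehat Y$.
\end{proof}

\section{Maximal spheres}\label{sec:spheres}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Proposition~\ref{prop:12}, only (3) and (4) remain.

Suppose $\widehat d=d$, that is, $X=\widehat X$. If $Y$ is analytically
equivalent to $X$, then Theorem~\ref{thm:dual} gives an isometry
$X\to\widehat Y$. Its composition with the identity $\widehat Y\to Y$ is a
$1$-Lipschitz homeomorphism, which proves (3). If $f\colon Y\to X$ is as in (4),
then $f$ is an essential isometry by Proposition~\ref{prop:bilip}.
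Lemma~\ref{lem:dual}(b) gives
\[
d_Y(y,y')\le\widehat d_Y(y,y')=\widehat d(f(y),f(y'))=d(f(y),f(y'))
\le d_Y(y,y'),
\]
which proves (4).

Suppose (3) holds. Since $\widehat X$ is analytically equivalent to $X$, there
is a $1$-Lipschitz homeomorphism $f\colon X\to\widehat X$. A $1$-Lipschitz map
of a compact metric space onto itself is an isometry
\cite[Theorem~1.6.15]{BBI}. Applied to $\iota\circ f$, this yields
\[
\widehat d(f(x),f(y))\le d(x,y)=d(f(x),f(y)).
\]
As $f$ is surjective, $\widehat d=d$.

Suppose (4) holds. The $1$-Lipschitz homeomorphism
$\iota\colon\widehat X\to X$ is area preserving by Lemma~\ref{lem:dual}(a) and
Proposition~\ref{prop:ess}(b). So it is an isometry, and $\widehat d=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X=\widehat Z$. By Theorem~\ref{thm:dual}, $X$ is a regular sphere,
analytically and bi-Lipschitz equivalent to $Z$, and $\widehat X=X$. By
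Theorem~\ref{thm:char} it has properties (1)--(4). If $Y$ is analytically
equivalent to $Z$ and has one of these properties, then $Y=\widehat Y$ by
Theorem~\ref{thm:char}, and $\widehat Y$ is isometric to $\widehat Z$ by
Theorem~\ref{thm:dual}.
\end{proof}

\end{document}
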